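# Coherent super-Bloch oscillations of unlimited amplitude in a fully modulated parabolic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modulated parabolic trap generates super-Bloch oscillations in an optical lattice without an external detuning. In the regime studied so far they are confined to one nonlinear resonance and lose coherence at large amplitude. We show that the same model, with the same waveform and modulation depth, is free of both limitations when the trap strength is an integer multiple of the driving quantum. A wavepacket released far from the center, at site $n_0$ with quasimomentum $k_0$, then oscillates between the center and the distance $n_0/|\cos k_0|^3$. We obtain its orbit and period in closed form and prove that its relative width vanishes as $n_0$ grows. For a fixed initial packet we find the exact long-time asymptotics of the moments. The width generically grows as $t^{5/8}$, although the Floquet spectrum is pure point. For the previously used tuning to the local Bloch frequency we prove permanent confinement and complete revivals at every drive phase.

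## I. Introduction

Cold atoms in optical lattices give direct access to coherent transport in periodic potentials [1]. The basic example is the Bloch oscillation (BO), in which a constant force sweeps the quasimomentum through the Brillouin zone and the wavepacket moves periodically in space [2].

An oscillating force renormalizes the tunneling by a Bessel function [3], and it restores transport in a tilted lattice when it is resonant with the BO. A small detuning turns this transport into a slow oscillation of large amplitude, the super-Bloch oscillation (SBO) [4,5].

In a parabolic trap the Bloch frequency depends on position [6]. Ali and Meier [7] found numerically that modulating the trap therefore produces SBOs without external detuning. Small oscillations stayed coherent, whereas those covering about 50 sites or more dephased or spread. Their expression for the group velocity contains two parameters taken from the simulation. Ali, Holthaus and Meier later refined this description [8] and constructed the near-resonant Floquet states in a pendulum approximation [9]. In that picture the amplitude is limited by the size of one resonance island. Revivals in a purely oscillating quadratic potential were studied in Ref. [10].

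Here we keep the model and the full modulation depth of Ref. [7] and change the driving frequency. We prove that coherent SBOs of arbitrarily large amplitude then exist at fixed lattice, trap and drive parameters, and we give their orbit without fitted quantities. The same orbits yield an exact law for the spreading of a fixed packet. We also determine the long-time behavior at the frequency used in Ref. [7].

Several ingredients come from other settings. Our frequency condition is the quantum resonance of the kicked rotor [11]. Spatially varying tunneling produced by driving is discussed in Ref. [12]. Semiclassical trajectories and turning points for static power-law hopping are given in Ref. [13]. Transport dominated by one critical energy [14], and unbounded moments with pure point spectrum [15], are known for static chains. Resonant driving can lead to bounded [16] or unbounded [17] motion in other Schrödinger equations. Our derivations adapt adiabatic normal forms [18], the compactness argument of scattering theory [19], and semiclassical measures [20].

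Section II defines the model and reduces its one-period propagator. Section III presents, discusses and proves the results, and Section IV concludes.

## II. The Model

We use the noninteracting single-band model of Ref. [7],

$$
i\hbar\dot\psi_n=-\frac J2(\psi_{n+1}+\psi_{n-1})+K[1+\alpha\sin(\omega_Dt+\phi)]\,n^2\psi_n ,\tag{1}
$$

with $n\in\mathbb Z$ and arbitrary $J,K>0$. As in that work $\alpha=1$, so the trap vanishes at one instant of each period. Our main example of an initial state is the normalized Gaussian

$$
\psi_n(0)\propto e^{-(n-n_0)^2/2\sigma^2}e^{ik_0n}.\tag{2}
$$

The sign of $k_0$ is opposite to that in Ref. [7].

Let $\tau=\omega_Dt+\phi+\pi/2$, $\kappa=K/\hbar\omega_D$, $j=J/\hbar\omega_D$ and $\Phi(\tau)=\tau-\sin\tau$. With the shift $S|n\rangle=|n+1\rangle$, Eq. (1) becomes

$$
i\partial_\tau\psi=[\kappa\Phi'(\tau)n^2+V]\psi,\qquad V=-\tfrac j2(S+S^\dagger).\tag{3}
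$$

We denote its propagator by $U(\tau,\tau')$.

Put $\Lambda=(1+n^2)^{1/2}$, and let $\ell^2_b$ be the space with norm $\|\psi\|_b=\|\Lambda^b\psi\|$. A state is *localized* if all these norms are finite. An operator is $O(\Lambda^{-r})$ if it maps $\ell^2_b$ boundedly into $\ell^2_{b+r}$ for every real $b$. This holds for a banded matrix whose entries are bounded by $C\Lambda_n^{-r}$. By the Dyson series in $V$, propagators over at most one period are uniformly $O(\Lambda^0)$. The symbol $\lesssim$ omits constants, which may depend on $j$, $\kappa$ and other fixed quantities.

Far from the center, tunneling is effective only while the trap is almost off. The following lemma makes this precise.

**Lemma 1.** For all $j,\kappa>0$ there is a unitary $W=1+O(\Lambda^{-1/3})$ such that

$$
\tilde U:=WU(2\pi,0)W^\dagger=De^{-iA}+O(\Lambda^{-3/2}),\tag{4}
$$

where

$$
D=e^{-2\pi i\kappa n^2},\qquad A=-a\,\Lambda^{-1/6}(S+S^\dagger)\Lambda^{-1/6},\qquad a=\frac{\pi\,\mathrm{Ai}(0)\,j}{\kappa^{1/3}}.
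$$

*Proof.* Define $F$ by $F(\Phi(\tau))=1/\Phi'(\tau)-\frac12=\frac12\cot^2(\tau/2)$ for $0<\tau\le\pi$, and by $F(M)=0$ for $M>\pi$. It is $C^1$ and piecewise $C^2$, with $|F^{(r)}(M)|\lesssim M^{-2/3-r}$ for $r\le2$. For $0\le\tau\le\pi$ set

$$
w(\tau,\nu)=\frac{i}{2\nu}+\int_0^\infty e^{i\nu y}F(\Phi(\tau)+y)\,dy,\qquad w(2\pi-\tau,\nu)=-\overline{w(\tau,\nu)} .
$$

Differentiation gives $\partial_\tau w+i\nu\Phi'w=-1$ on $[0,2\pi]$. For $|\nu|\ge1$ and $\tau\le\pi$,

$$
|w|\lesssim|\nu|^{-1/3},\qquad 
|\partial_\nu w|\lesssim\nu^{-2}\big(\Phi+|\nu|^{-1}\big)^{-2/3}\lesssim|\nu|^{-3/2}\tau^{-1/2}.\tag{5}
$$

For the first bound, split the integral at $y=1/|\nu|$ and integrate the outer part by parts. For the second, the amplitude $yF(\Phi+y)$ has second derivative $O((\Phi+y)^{-5/3})$. Integrate by parts twice, from $y=0$ if $\Phi\ge1/|\nu|$ and from $y=1/|\nu|$ otherwise. In the latter case the inner part is $O(|\nu|^{-4/3})$. The last inequality uses $\Phi\gtrsim\tau^3$.

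Let $G(\tau)$ be the Hermitian nearest-neighbor matrix with $G_{n+1,n}=\frac j2w(\tau,\nu_n)$, where $\nu_n=\kappa(2n+1)$. Then $G=O(\Lambda^{-1/3})$ and $G'-i[G,\kappa\Phi'n^2]=V$. It follows that $e^{iG}\psi$ evolves with the Hamiltonian

$$
\kappa\Phi'n^2+\int_0^1y\,e^{iyG}\,i[G,V]\,e^{-iyG}dy .
$$

The entries of $[G,V]$ are proportional to differences of neighboring entries of $G$. By Eq. (5), the integral is $O(\Lambda^{-3/2})$, with norms bounded by a multiple of the integrable function $\tau^{-1/2}+(2\pi-\tau)^{-1/2}$. Duhamel's formula gives

$$
U(2\pi,0)=e^{-iG(2\pi)}De^{iG(0)}+O(\Lambda^{-3/2}).
$$

Take $W=e^{iG(2\pi)}$. Equation (5) also gives $[G(0),G(2\pi)]=O(\Lambda^{-5/3})$. Thus Eq. (4) holds with $G(2\pi)-G(0)$ in place of $A$.

That matrix has entries $-j\,\mathrm{Re}\,w(0,\nu_n)$, which are even in $\nu_n$. For $\nu\to\infty$, Schläfli's integral and the expansion of $J_\nu(\nu)$ [21] give

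$$
\mathrm{Re}\,w(0,\nu)=\int_0^\pi\!\cos(\nu\Phi)\,d\tau-\frac{\sin\pi\nu}{2\nu}
=\pi J_\nu(\nu)+O(\nu^{-3})=\pi\,\mathrm{Ai}(0)\Big(\frac2\nu\Big)^{1/3}+O(\nu^{-5/3}).
$$

Hence $G(2\pi)-G(0)=A+O(\Lambda^{-5/3})$. ∎

## III. Results and Discussions

We first take $\kappa$ to be a positive integer. Every local Bloch frequency $K(2n+1)/\hbar$ is then a multiple of $\omega_D$, and $D=1$. Define the rate

$$
\Omega=\frac{a\omega_D}{\pi}=\frac{\mathrm{Ai}(0)\,J}{\hbar\kappa^{1/3}}\approx\frac{0.355\,J}{\hbar\kappa^{1/3}}
$$

and the profile

$$
X(\theta)=\Big\{2\cos\Big[\tfrac23\arcsin(1-2\theta)\Big]-1\Big\}^{3/2},\qquad0\le\theta\le1,
$$

extended with period one. It rises from $X(0)=0$ to $X(\frac12)=1$ and returns to zero.

**Theorem 1 (coherent SBOs).** Fix a positive integer $\kappa$, the phase $\phi=-\pi/2$, and $k_0$ with $\cos k_0\neq0$. Set

$$
n_{\max}=\frac{n_0}{|\cos k_0|^3},\qquad T_{\rm SBO}=\frac{4n_{\max}^{4/3}}{\Omega},\qquad\theta_0=\frac{2-3\sin k_0+\sin^3k_0}{4}.\tag{6}
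$$

In Eq. (2) let $n_0\to\infty$ and $\sigma\to\infty$ with $\sigma/n_0\to0$. Then, for any fixed number $m$ of periods,

$$
\sup_{0\le t\le mT_{\rm SBO}}\Big\langle\Big[\frac{|n|}{n_{\max}}-X\Big(\theta_0+\frac t{T_{\rm SBO}}\Big)\Big]^2\Big\rangle_t\longrightarrow0 .\tag{7}
$$

Equation (7) controls both the mean distance from the center and the spread of that distance. The amplitude is unlimited at fixed $J$, $K$ and $\omega_D$, and the relative spread vanishes in the limit of large amplitude. The choice of $k_0$ makes the amplitude an arbitrarily large multiple of the initial displacement. At the center the packet may divide between the two wings of the trap, but both parts follow the same law for $|n|$.

The mechanism differs from the local detuning of Refs. [7–9]. Here the quasimomentum drifts because the effective tunneling decreases as $|n|^{-1/3}$. Conservation of $|n|^{-1/3}\cos k$ fixes the turning point, as in the static chains of Ref. [13]. This semiclassical picture fails at the center, so the proof must also show that the packet is not delayed there.

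We next keep the initial state fixed and let time grow.

**Theorem 2 (spreading).** Fix a positive integer $\kappa$ and any phase $\phi$. There is a nonnegative Hermitian form $Q$ of rank two such that, for every localized initial state and every $p>1/3$,

$$
\lim_{t\to\infty}\frac{\langle|n|^p\rangle_t}{(\Omega t)^{(3p-1)/4}}=Q(\psi(0))\,C_p,\qquad
C_p=2\int_0^\infty\frac{X(\varepsilon^4/4)^p}{\varepsilon^{3p}}\,d\varepsilon .\tag{8}
$$

The moments with $0<p<1/3$ stay bounded. For any $n_0$ and $\sigma$, the Gaussian (2) has $Q>0$ for all but finitely many $k_0$ in the Brillouin zone.

The constant $C_p$ is positive and finite, since $X(\theta)=O(\theta^{3/4})$ near zero. Because $\langle n\rangle^2\le\langle|n|\rangle^2=O(t)$, the width for $Q>0$ obeys

$$
\Delta n\sim\sqrt{QC_2}\,(\Omega t)^{5/8}.
$$

This superdiffusion is a superposition of the SBOs of Theorem 1. A fraction of order $t^{-1/4}$ of the atoms is at distances of order $t^{3/4}$.

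Full modulation is the smallest depth at which this can happen. For $0\le\alpha<1$, using $\tau-\alpha\sin\tau$ as time turns Eq. (1) into a Schrödinger equation on the quasimomentum circle with a real, smooth, time-periodic potential. Bourgain [22] proved that for such equations every Sobolev norm, here $\|\psi\|_b$, grows more slowly than any power of time.

Finally we return to the tuning of Ref. [7], where $\omega_D$ is the Bloch frequency at the site $n_{\rm res}=125$.

**Theorem 3 (confinement and revivals).** Let $\hbar\omega_D=2Kn_{\rm res}$ with an integer $n_{\rm res}\ge5$. For each $b\ge0$ there is a constant $C$ such that

$$
C^{-1}\|\psi(0)\|_b\le\|\psi(t)\|_b\le C\|\psi(0)\|_b\tag{9}
$$

for all times, phases and initial states. Every localized state returns arbitrarily close to itself in each norm $\|\cdot\|_b$, at an infinite sequence of times with bounded gaps.

In particular the width revives completely for $\phi=\pi/2$, where no complete revival was seen in the simulations of Ref. [7]. The theorem does not estimate the waiting time.

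We now derive these results. Until the proof of Theorem 3, $\kappa$ is an integer, $N$ counts driving periods, and $\gamma=7/10$.

**Lemma 2 (effective Hamiltonian).** One has $\tilde U=e^{-iH}$, where $H=A+R$ is compact and self-adjoint and $R=O(\Lambda^{-3/2})$. Moreover,

$$
\|1_{|H|\ge\eta}\,\xi\|_b\lesssim\eta^{-3b}\|\xi\|\qquad(b\ge0),\tag{10}
$$

$$
\|e^{-iHN}\xi\|_b\lesssim\|\xi\|_b+|N|^{3b/4}\|\xi\|\qquad(b\ge1,\ N\in\mathbb R).\tag{11}
$$

If $\chi\in\ell^2_{-\gamma}$, $H\chi=0$ and $\Lambda_n^{-1/6}\chi_n\to0$ as $|n|\to\infty$, then $\chi$ is localized.

*Proof.* Both $\tilde U$ and $e^{-iA}$ have the form $1+B$ with $B=O(\Lambda^{-1/3})$, so their spectra accumulate only at $1$. Their resolvents are $O(\Lambda^0)$. This follows for $0\le b\le M/3$ from

$$
(\zeta-1-B)^{-1}=\sum_{l=0}^{M-1}\frac{B^l}{(\zeta-1)^{l+1}}+\frac{B^M}{(\zeta-1)^M}(\zeta-1-B)^{-1},
$$

and for negative $b$ by duality.

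Choose a logarithm with $\log1=0$ whose cut misses both spectra, and set $H=i\log\tilde U$. Cauchy's formula and Eq. (4) give $H-i\log e^{-iA}=O(\Lambda^{-3/2})$. The difference $i\log e^{-iA}-A$ involves only finitely many eigenvectors of $A$, with eigenvalues $E\neq0$. These are localized because $\chi=E^{-l}A^l\chi$ for every $l$.

Since $\Lambda^{l/3}H^l$ is bounded, Eq. (10) holds for $b=l/3$. Hölder's inequality gives the other values of $b$. Next, $[H,\Lambda^{2b}]=O(\Lambda^{2b-4/3})$, so along the evolution

$$
\big|\partial_N\|\xi\|_b^2\big|\lesssim\|\xi\|_{b-2/3}^2\le\|\xi\|_b^{2-4/(3b)}\|\xi\|^{4/(3b)}.
$$

Integration gives Eq. (11).

For the last claim put $u=\Lambda^{-1/6}\chi$. The general equation $(H-z)\chi=\xi$ reads

$$
u_{n+1}+u_{n-1}+\beta_nu_n=-f_n,\qquad\beta_n=\frac za\Lambda_n^{1/3},\qquad f=\frac1a\Lambda^{1/6}(\xi-R\chi).\tag{12}
$$

For $z=0$, $\xi=0$ and $u_n\to0$, it implies $|u_n|\le\sum_{|l|>|n|}|f_l|$. If $\chi\in\ell^2_b$ with $b\ge-\gamma$, the Cauchy–Schwarz inequality bounds this sum by $C\Lambda_n^{-b-5/6}$. Hence $\chi\in\ell^2_{b+1/7}$, and iteration proves the claim. ∎

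The Floquet spectrum is therefore pure point. The kernel of $H$ is closed in $\ell^2$ and lies in the compactly embedded space $\ell^2_1$, so it has finite dimension. We write $P$ for its projector.

**Lemma 3 (amplitude near the center).** Let $L$ be large, $|\mathrm{Re}\,z|\le\frac a2L^{-1/3}$ and $|\mathrm{Im}\,z|\le L^{-4/3}$. If $\chi\in\ell^2$, $P\chi=0$ and $\xi=(H-z)\chi$, then

$$
\|\chi\|_{-\gamma}+\max_{|n|\le L}\Lambda_n^{-1/6}|\chi_n|\lesssim\mathcal E:=L^{-2/3}\|\chi\|+\sum_{|n|\le2L}\Lambda_n^{1/6}|\xi_n| .\tag{13}
$$

*Proof.* For $0\le n\le2L$ we have $|\mathrm{Re}\,\beta_n|\le1$ in Eq. (12). The form

$$
I_n=|u_n|^2+|u_{n+1}|^2+\mathrm{Re}\,\beta_n\,\mathrm{Re}(\bar u_nu_{n+1})
$$

is thus comparable to $|u_n|^2+|u_{n+1}|^2$. For real $\beta_n$ and $f_n=0$, it is unchanged when $(u_n,u_{n+1})$ is replaced by $(u_{n-1},u_n)$. In general, therefore,

$$
I_{n-1}^{1/2}\le\big(1+C|\beta_n-\beta_{n-1}|+C|\mathrm{Im}\,\beta_n|\big)I_n^{1/2}+C|f_n| .
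$$

The product of the prefactors over $1\le n\le2L$ is bounded uniformly in $L$. By averaging, some $m\in[L,2L-1]$ has $I_m\lesssim L^{-4/3}\|\chi\|^2$. Iterate inward from $m$, and treat negative $n$ in the same way. Using $\|R\chi\|_{4/5}\lesssim\|\chi\|_{-\gamma}$, we get

$$
|u_n|\lesssim\mathcal E+\Lambda_n^{-2/15}\|\chi\|_{-\gamma},\qquad|n|\le L.\tag{14}
$$

It remains to bound $\|\chi\|_{-\gamma}$. The sites $|n|>L$ contribute at most $\mathcal E$, and $\sum_n\Lambda_n^{1/3-2\gamma}<\infty$. For a sufficiently large fixed $n_1$, Eq. (14) then gives

$$
\|\chi\|_{-\gamma}\lesssim\mathcal E+\|1_{|n|<n_1}\chi\|.\tag{15}
$$

If the lemma failed, there would be a sequence with $L\to\infty$, $\|\chi\|_{-\gamma}=1$ and $\mathcal E\to0$. A weak limit in $\ell^2_{-\gamma}$ solves $H\chi=0$ and is nonzero by Eq. (15). It is localized by Eq. (14) and Lemma 2. It also satisfies $P\chi=0$, which is a contradiction. ∎

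**Lemma 4 (weight at small quasienergy).** There are two linearly independent bounded linear functionals $c_\pm$ on $\{\psi\in\ell^2_\gamma:P\psi=0\}$ with the following property. For every continuous $g$ of compact support,

$$
\lim_{\eta\downarrow0}\frac1\eta\langle\psi,g(H/\eta)\psi\rangle=\frac a\pi\big(|c_+|^2+|c_-|^2\big)\int g(\varepsilon)\,d\varepsilon.\tag{16}
$$

In addition, $\|1_{|H|\le\eta}\psi\|\lesssim\eta^{1/2}\|\psi\|_\gamma$.

*Proof.* Fix $\zeta$ with $\mathrm{Im}\,\zeta>0$, and put $z=\eta\zeta$ and $\chi=(H-z)^{-1}\psi$. Then

$$
\mathrm{Im}\,z\,\|\chi\|^2=\mathrm{Im}\langle\psi,\chi\rangle\le\|\psi\|_\gamma\|\chi\|_{-\gamma}.
$$

For small $\eta$, Lemma 3 applies with $L=(\mathrm{Im}\,z)^{-3/4}$. Together these estimates give

$$
\|\chi\|_{-\gamma}+\eta^{1/2}\|\chi\|\lesssim\|\psi\|_\gamma .\tag{17}
$$

For $\zeta=i$ this proves the last claim, since $\|1_{|H|\le\eta}\psi\|^2\le2\eta\,\mathrm{Im}\langle\psi,\chi\rangle$. For $\eta$ bounded away from zero that claim is trivial.

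Let $\lambda_n$ be the root of $\lambda^2+\beta_n\lambda+1=0$ with $|\lambda_n|<1$. On the ray through $\zeta$, this root is a Lipschitz function of $\beta_n$ and tends to $i$ as $\beta_n\to0$. By Eq. (12), $r_n=u_{n+1}-\lambda_nu_n$ satisfies

$$
r_{n-1}=\lambda_n(r_n+f_n)+(\lambda_n-\lambda_{n-1})u_{n-1}.
$$

We have $r_n\to0$ and $|\lambda_n-\lambda_{n-1}|\lesssim\eta\Lambda_n^{-2/3}$. Summing from infinity and using Eq. (17) gives

$$
|r_n|\lesssim(\Lambda_n^{-1/30}+\eta^{1/2})\|\psi\|_\gamma,\qquad n\ge0.
$$

Every weak limit of $\chi$ as $\eta\to0$ thus solves $H\chi=\psi$ and has $u_{n+1}-iu_n\to0$ at $+\infty$. The sequence $i^{-n}(u_{n+1}+iu_n)$ converges, because its increments have the summable moduli $|f_n|$. With the mirrored argument, the limit is outgoing:

$$
u_n=c_\pm\,i^{|n|}+o(1),\qquad n\to\pm\infty.
$$

Summation by parts and the symmetry of $R$ give the flux identity

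$$
\mathrm{Im}\langle\psi,\chi\rangle=a\big(|c_+|^2+|c_-|^2\big).\tag{18}
$$

The difference of two outgoing solutions has $c_\pm=0$ by Eq. (18), so it lies in $\ker H$ by Lemma 2. The outgoing solution with $P\chi=0$ is therefore unique and independent of $\zeta$. The functionals $c_\pm$ are linear by uniqueness and bounded by Eqs. (17) and (18).

Now $\mathrm{Im}\langle\psi,(H-\eta\zeta)^{-1}\psi\rangle$ is the Poisson integral, with kernel $\mathrm{Im}(\varepsilon-\zeta)^{-1}$, of the rescaled spectral measure in Eq. (16). It converges to the constant (18) for every $\zeta$. Uniqueness of the Herglotz representation yields Eq. (16).

To prove independence, take $\chi^\pm_n=\Lambda_n^{1/6}i^{|n|}1_{\pm n>0}$. Then $A\chi^\pm$ has finite support, so $\psi^\pm=H\chi^\pm$ lies in $\ell^2_\gamma$ and is orthogonal to $\ker H$. These two vectors have $(c_+,c_-)=(1,0)$ and $(0,1)$. ∎

We now turn to the motion on a large scale $L$. Introduce

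$$
x=\frac nL,\qquad h_L=\frac{L^{1/3}}{2a}H,\qquad s=\frac{2aN}{L^{4/3}},
$$

so that $e^{-iHN}=e^{-iLsh_L}$. The classical counterpart of $h_L$ is $\varepsilon(x,k)=-|x|^{-1/3}\cos k$. Its equations of motion are

$$
\dot x=|x|^{-1/3}\sin k,\qquad\dot k=-\tfrac13\,\mathrm{sgn}(x)|x|^{-4/3}\cos k .
$$

Put $y=\mathrm{sgn}(x)\sin k$ and $\theta=(2-3y+y^3)/4$. Solving this cubic gives $X(\theta)=(1-y^2)^{3/2}$. Direct differentiation then shows that, for $\varepsilon\ne0$,

$$
\dot\varepsilon=0,\qquad\dot\theta=\varepsilon^4/4,\qquad|x|=|\varepsilon|^{-3}X(\theta).\tag{19}
$$

An orbit leaves the center at $\theta=0$ and returns at $\theta=1$. Identifying these two values makes $(\varepsilon,\theta)$ coordinates on a cylinder.

For a smooth function $v(x,k)=\sum_mv_m(x)e^{imk}$ with compact support in $x\ne0$, define $\mathrm{Op}(v)=\sum_mv_m(n/L)S^{-m}$. Let $\mathcal A$ be the algebra of smooth functions on the cylinder that have compact support in $\varepsilon\neq0$ and do not depend on $\theta$ near $\theta=0$. Each $f\in\mathcal A$ has the form $g(\varepsilon)+v(x,k)$ with $g(\varepsilon)=f(\varepsilon,0)$. We set $\hat f=g(h_L)+\mathrm{Op}(v)$.

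**Lemma 5 (passage through the center).** Let $\xi_L$ be bounded vectors whose spectral supports for $h_L$ lie in a fixed compact set not containing zero. Suppose that $\langle\xi_L,\hat f\xi_L\rangle\to\int f\,d\mu_0$ for all $f\in\mathcal A$. Then, for every continuous function $Z$ of polynomial growth,

$$
\big\langle e^{-iHN}\xi_L,\,Z(|n|/L)\,e^{-iHN}\xi_L\big\rangle\to\int Z\big(|\varepsilon|^{-3}X(\theta+\varepsilon^4s/4)\big)\,d\mu_0,\tag{20}
$$

uniformly on each interval $0\le s\le s_1$.

*Proof.* The following differences tend to zero in operator norm:

$$
\mathrm{Op}(v_1)\mathrm{Op}(v_2)-\mathrm{Op}(v_1v_2),\qquad\mathrm{Op}(v)^\dagger-\mathrm{Op}(\bar v),
$$

$$
h_L\mathrm{Op}(v)-\mathrm{Op}(\varepsilon v),\qquad iL[h_L,\mathrm{Op}(v)]-\mathrm{Op}(\dot v).
$$

To see this, Taylor expand the coefficients under the shifts $x\to x+m/L$. Large $m$ are negligible because the Fourier coefficients decay rapidly. The contribution of $R$ to the last expression is $O(L^{4/3-3/2})$.

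Duhamel's formula gives $e^{i\lambda h_L}\mathrm{Op}(v)-\mathrm{Op}(e^{i\lambda\varepsilon}v)\to0$, with bounds polynomial in $\lambda$. By Fourier integration,

$$
g(h_L)\mathrm{Op}(v)-\mathrm{Op}(g(\varepsilon)v)\to0\qquad(g\in C_c^\infty).\tag{21}
$$

Thus $f\mapsto\hat f$ preserves products and adjoints in the limit. It also preserves positivity in the limit. Indeed, let $f\ge0$ and let $g(\varepsilon)\ge0$ be a cutoff equal to one on its support. For each $\delta>0$, the function $f+\delta g^2$ is the square of $g\sqrt{f+\delta}\in\mathcal A$.

The commutator estimate makes the expectations of $\hat f$ equicontinuous in $s$. Along a subsequence they therefore converge uniformly to integrals against finite positive measures $\mu_s$, and

$$
\int f\,d\mu_s-\int f\,d\mu_0=\int_0^s\!ds'\int\frac{\varepsilon^4}4\,\partial_\theta f\,d\mu_{s'},\qquad f\in\mathcal A.\tag{22}
$$

By Eq. (21), the left side of Eq. (20) converges to $\int Z(|\varepsilon|^{-3}X(\theta))\,d\mu_s$ for $Z\in C_c^\infty(0,\infty)$. This extends to all the stated $Z$, because the total mass converges and Eq. (10) bounds every moment of $n/L$.

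We next show that no probability is held at the center. Choose a Schwartz function $\vartheta$ whose Fourier transform has compact support and which satisfies $|\vartheta|\ge1$ on $[0,s_1]$. Set

$$
\chi_E=\int e^{iEN}\,\vartheta(2aNL^{-4/3})\,e^{-iHN}\xi_L\,dN .
$$

This vector vanishes unless $|E|\lesssim L^{-1/3}$. Plancherel's identity gives

$$
\int\|\chi_E\|^2dE\lesssim L^{4/3},\qquad\int\|(H-E)\chi_E\|^2dE\lesssim L^{-4/3}.
$$

Apply Lemma 3 at the scale $cL$, with a small fixed $c>0$. For $|n|\le cL$ it gives

$$
\Lambda_n^{-1/3}|(\chi_E)_n|^2\lesssim L^{-4/3}\|\chi_E\|^2+L^{4/3}\|(H-E)\chi_E\|^2.
$$

Integrate over $E$ and sum over $|n|\le\delta L$. For fixed $\delta<c$ and large $L$ the result is

$$
\int_0^{s_1}\big\|1_{|n|\le\delta L}\,e^{-iHN}\xi_L\big\|^2ds\lesssim\delta^{4/3}.
$$

Hence $\mu_s\{\theta=0\}=0$ for almost every $s$.

Any smooth compactly supported $f$ on the cylinder can be changed within $|\theta|<\delta$ to an element of $\mathcal A$. The change can be made $O(\delta)$ in size, with $\partial_\theta f$ bounded uniformly in $\delta$. Dominated convergence now extends Eq. (22) to all such $f$. Taking $f=g(\varepsilon)e^{2\pi il\theta}$ shows that the unique solution is $\mu_0$ transported by $\theta\to\theta+\varepsilon^4s/4$. All subsequences have this limit, which proves Eq. (20). ∎

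To return to the laboratory frame, choose $\phi$ modulo $2\pi$ so that $\tau_0=\phi+\pi/2\in(-2\pi,0]$. At $\tau=2\pi N+\tau'$, with integer $N$ and $0\le\tau'<2\pi$, the state is

$$
Ye^{-iHN}\psi_*,\qquad Y=U(\tau',0)W^\dagger,\qquad\psi_*=WU(0,\tau_0)\psi(t=0).
$$

The trap commutes with $\Lambda$, and $V$ and $G$ are bounded nearest-neighbor matrices. Duhamel's formula therefore gives $[Y,\Lambda^b]=O(\Lambda^{b-1})$ uniformly in $\tau'$. Consequently the unitary $Y$ does not affect the limits (7) and (8). Neither does replacing $|n|$ by $\Lambda$. Note also that $2aN=\Omega t+O(1)$.

*Proof of Theorem 1.* Take $L=n_0$ and $\varepsilon_0=-\cos k_0$. The Gaussian $\psi$ satisfies $\mathrm{Op}(v)\psi=v(1,k_0)\psi+o(1)$. Equation (21), applied with $v(1,k_0)=1$, then gives $g(h_L)\psi=g(\varepsilon_0)\psi+o(1)$.

Choose $g\in C_c^\infty(\mathbb R\setminus\{0\})$ with $g(\varepsilon_0)=1$. Lemma 5 applies to $\xi_L=g(h_L)\psi$, with $\mu_0$ the unit mass at $(\varepsilon_0,\theta_0)$. We have $L|\varepsilon_0|^{-3}=n_{\max}$ and $\varepsilon_0^4s/4=t/T_{\rm SBO}+o(1)$. Equation (20) with $Z(r)=1,r,r^2$ proves Eq. (7) for $\xi_L$.

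Here $\tau_0=0$, so the remainder is $\xi'=W\psi-\xi_L$. It has $\|\xi'\|=o(1)$, and $\|\xi'\|_2\lesssim L^2$ by Eq. (10). For $N\lesssim L^{4/3}$, Eq. (11) gives

$$
\|e^{-iHN}\xi'\|_1^2\le\|\xi'\|\,\|e^{-iHN}\xi'\|_2=o(L^2).
$$

The remainder therefore does not contribute to Eq. (7). ∎

*Proof of Theorem 2.* The component $P\psi_*$ is localized and stationary, so we consider $\psi=(1-P)\psi_*$. Define

$$
Q=\frac{2a^2}\pi\big(|c_+(\psi)|^2+|c_-(\psi)|^2\big).
$$

This form has rank two by Lemma 4, because $WU(0,\tau_0)$ is invertible on every $\ell^2_b$ and localized states are dense.

Put $b=p/2$. By Eq. (10) and Lemma 4, at all times

$$
\|1_{\eta<|H|\le2\eta}\,e^{-iHN}\psi\|_b\lesssim\eta^{1/2-3b}.\tag{23}
$$

For $p<1/3$ the sum over dyadic $\eta\le\|H\|$ converges, so the moment is bounded.

For $p>1/3$ take $L=(2aN)^{3/4}$, which means $s=1$. Choose a smooth nonnegative partition $1=g_<+g+g_>$. Here $g_<$ is supported in $|\varepsilon|\le\delta$, $g_>$ is supported in $|\varepsilon|\ge1/\delta$, and $g$ has compact support away from zero. We treat the three parts in turn.

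For the high part, summing Eq. (23) gives

$$
\|e^{-iHN}g_>(h_L)\psi\|_b\lesssim\delta^{3b-1/2}L^{b-1/6}.
$$

For the other two parts, Fourier integration and Eq. (11) show that, at fixed $\delta$,

$$
\|g_<(h_L)\psi\|_{b'}+\|g(h_L)\psi\|_{b'}=O(L^{b'/4})\qquad(b'\ge1).\tag{24}
$$

Lemma 4 gives $\|g_<(h_L)\psi\|\lesssim\delta^{1/2}L^{-1/6}$. Use Eqs. (11) and (24) with $b'=\max(1,b)$, and then Hölder's inequality. For large $L$ the low part satisfies

$$
\|e^{-iHN}g_<(h_L)\psi\|_b\lesssim\delta^{1/2}L^{b-1/6}.
$$

For the middle part put $\xi_L=L^{1/6}g(h_L)\psi$. These vectors are bounded by Lemma 4. Equation (24) gives $\|\xi_L\|_1=o(L)$, so $\mathrm{Op}(v)\xi_L\to0$ for every $v$. By Eq. (16) with $\eta=2aL^{-1/3}$, Lemma 5 applies with $\mu_0=Qg^2d\varepsilon$ placed at $\theta=0$. Hence

$$
L^{1/3-p}\|e^{-iHN}g(h_L)\psi\|_b^2\to Q\int g(\varepsilon)^2\,|\varepsilon|^{-3p}X(\varepsilon^4/4)^p\,d\varepsilon .
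$$

Combine the three parts by the triangle inequality and let $\delta\to0$. Since $L^{p-1/3}\sim(\Omega t)^{(3p-1)/4}$, this proves Eq. (8).

As a functional of the initial state, $c_+$ is a sum $\sum_nv_n\psi_n(0)$ with a nonzero, polynomially bounded sequence $v_n$. For the Gaussian (2) this is an entire periodic function of $k_0$ with at least one nonzero Fourier coefficient. It therefore has finitely many zeros in the Brillouin zone. ∎

*Proof of Theorem 3.* Now $\kappa=1/q$ with $q=2n_{\rm res}$, so $D^q=1$. With $A_l=D^{-l}AD^l$, Lemma 1 gives

$$
\tilde U^q=e^{-iA_{q-1}}\cdots e^{-iA_0}+O(\Lambda^{-3/2}).
$$

For neighboring sites, $(A_l)_{n'n}=A_{n'n}y^l$ with $y=e^{2\pi i\kappa(n'^2-n^2)}$. Since $q$ is even and $n'^2-n^2$ is odd, $y$ is a $q$th root of unity different from one. The first-order term $\sum_lA_l$ thus vanishes.

In second order, a path $n\to n'\to n''$ with successive phases $y$ and $y'$ has the weight

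$$
-\sum_{l=0}^{q-1}y'^{\,l}\Big(\sum_{m=0}^{l-1}y^m+\frac{y^l}2\Big)=\frac{iq}2\cot[\pi\kappa(n'^2-n^2)]\;1_{yy'=1}.
$$

Therefore

$$
\mathcal T:=\tilde U^q-1=\frac{iqa^2}2\Lambda^{-2/3}\mathcal M+O(\Lambda^{-1}).\tag{25}
$$

With $d_n=\cot[\pi\kappa(2n+1)]$, the periodic matrix $\mathcal M$ has diagonal entries $d_n-d_{n-1}$. Its only other entries are $\mathcal M_{m\pm1,m\mp1}=-d_m$, for those $m$ with $4\kappa m\in\mathbb Z$.

For $n_{\rm res}\ge5$ these values of $m$ are at least three sites apart. Hence $\mathcal M$ splits into blocks of size one and two, and each block is invertible:

- A single entry $d_n-d_{n-1}$ is nonzero because $2\kappa\notin\mathbb Z$.
- For a pair, $d_{m-1}=-d_m$ and $d_{m-2}=-d_{m+1}$, so the eigenvalues are $d_{m+1}$ and $d_{m+1}-2d_m$. The pair $(d_m,d_{m+1})$ equals either $(\cot\pi\kappa,\cot3\pi\kappa)$ or $(-\tan\pi\kappa,-\tan3\pi\kappa)$. Since $3\pi\kappa<\pi/2$, we have $0<\cot3\pi\kappa<\cot\pi\kappa$ and $\tan3\pi\kappa>3\tan\pi\kappa>0$. Neither eigenvalue vanishes.

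Thus $\mathcal M$ has a bounded banded inverse. By Eq. (25), $\mathcal T:\ell^2_b\to\ell^2_{b+2/3}$ is an isomorphism plus a compact operator, so it is Fredholm of index zero. Its null vectors satisfy $\xi=O(\Lambda^{-1/3})\xi$ and are therefore localized.

Let $\Pi$ be the projector onto this finite-dimensional kernel. Since $\mathcal T$ is normal, $\mathcal T+\Pi$ is injective on $\ell^2$. It is then an isomorphism $\ell^2_b\to\ell^2_{b+2/3}$ for every $b\ge0$. For each integer $l\ge0$, the norm $\|\xi\|_{2l/3}$ is consequently equivalent to $\|(\mathcal T+\Pi)^{-l}\xi\|$.

The latter norm is exactly conserved, because $\mathcal T+\Pi$ commutes with $\tilde U$. Interpolation shows that all positive and negative powers of $\tilde U$ are uniformly bounded on every $\ell^2_b$ with $b\ge0$. This proves Eq. (9), since $W$ and the propagators within one period are $O(\Lambda^0)$.

Finally, $\mathcal T$ is compact and normal with finite-dimensional eigenspaces, so $\tilde U$ has an eigenbasis. Every stroboscopic orbit is then almost periodic in $\ell^2$ [23]. Equation (9) and the inequality $\|\xi\|_b^2\le\|\xi\|\|\xi\|_{2b}$ extend this to every weighted norm for localized states. ∎

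## IV. Conclusions

At $K=\kappa\hbar\omega_D$ with integer $\kappa$, a fully modulated parabolic trap supports coherent SBOs whose amplitude is not limited by a resonance island. Their orbit and period follow from Eqs. (6) and (7) without fitted parameters. The superposition of these orbits gives the exact spreading law (8). When the drive is instead tuned to the Bloch frequency of a site $n_{\rm res}\ge5$, the motion remains confined and revives at every drive phase.

These are statements about the single-band model (1). In an experiment the amplitude will be limited by interband tunneling, by the coherence time, and by the accuracy of the tuning. Theorems 1 and 2 are asymptotic, and we have not determined their rates of convergence. Modulation depths $\alpha>1$ and the remaining values of $\kappa$ are not treated here, although Lemma 1 holds at every driving frequency.
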